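# Absence and existence of stability windows for dark solitons on nonlinear defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark solitons centered on a symmetric defect of a defocusing nonlinear lattice are studied analytically, for defects of any width and strength. For all but finitely many propagation constants $b$, the soliton is stable exactly when its negative-energy mode lies in a spectral gap of the periodic background. This is impossible for $|b|\le\pi^2/3$, so the infinite lattice has no stability windows in that range. The soliton is also unstable for all large $|b|$. Suitably designed defects do produce windows at $|b|>2\pi^2$. Bright and dark defect modes are unique and stable for every $b<0$.

---

A periodic Kerr coefficient supports a periodic background, and a local change of this coefficient can pin a dark soliton. Zeng *et al.* [1] computed such states and reported stable defect modes, together with dark solitons that are stable in narrow windows of the propagation constant. In nonlinear lattices without defects (see the review [2]), dark solitons are known to exist [3,4], and their stability has been studied by formal and numerical methods [5]. Rigorous results on pinned black solitons cover a uniform background with a weak potential [6] or a point impurity [7]. For strong defects, a difficulty is that the negative-energy mode may be embedded in the continuous spectrum, in which case the soliton is stable. Positivity arguments exclude embedded eigenvalues for bright ground states [8] (see also [9,10]). Here we combine positivity with analytic continuation to show that, along a branch of dark solitons, they occur only finitely often. This gives a stability criterion without any smallness assumption, and it rules out windows in an explicit range that does not depend on the defect.

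We use the model of [1],
$$
iE_z=KE+\xi(x)|E|^2E,\qquad K=-\tfrac12\partial_x^2,\tag{1}
$$
with $\xi=(1+\Delta)\xi_0$ and $\xi_0=\cos^2\pi x$. A *defect* is a bounded, compactly supported function $\Delta$ with $\inf\Delta>-1$. Real profiles of stationary solutions $E=u(x)e^{ibz}$ satisfy
$$
Ku+\xi u^3=\mu u,\qquad \mu=-b>0.\tag{2}
$$

For $v=(\pi^2+2\mu\xi_0)^{-1/2}$, direct differentiation gives
$$
\mu-Kv/v=2\mu\xi_0v^2\left[\pi^2+\mu+3\mu\pi^2(1-\xi_0)v^2\right].
$$
Multiples of $v$ are therefore sub- and supersolutions when $\Delta=0$. They yield a positive 1-periodic background $u_0$ with
$$
\frac{2\mu(\pi^2+\mu)}{\pi^2+2\mu\xi_0}\le u_0^2\le\frac{2\mu(\pi^2+4\mu)}{\pi^2+2\mu\xi_0}.\tag{3}
$$
The ratio $r=u/\tilde u$ of two positive solutions of (2) obeys
$$
(\tilde u^2r')'=2\xi\tilde u^4r(r^2-1).\tag{4}
$$
It has no maximum above 1 and no minimum below 1, so $u_0$ is unique and even. Equation (4) also shows that, beyond the defect, $u/u_0$ tends monotonically to 1 for every bounded positive solution $u$.

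Put $W=\xi u^2$, $L_-=K+W-\mu$ and $L_+=L_-+2W$. A perturbation of $u$ with real part $pe^{\lambda z}$ and imaginary part $-\lambda se^{\lambda z}$ satisfies
$$
L_+p=-\Omega s,\qquad L_-s=-p,\qquad \Omega=-\lambda^2.\tag{5}
$$
We call $u$ *stable* if all eigenvalues $\Omega$, with $p,s\in H^2(\mathbb R)$, lie in $[0,\infty)$. Any two eigenfunctions satisfy
$$
\langle L_+p,\tilde p\rangle=\Omega\langle L_-s,\tilde s\rangle=\tilde\Omega^*\langle L_-s,\tilde s\rangle.\tag{6}
$$

An index 0 marks quantities computed on the background. We have $L_-^0\ge0$ and $L_+^0>0$, and we denote the Floquet exponents of $L_+^0f=0$ by $\pm\kappa_0$, with $\kappa_0>0$. Let $\Lambda_1(k)\le\Lambda_2(k)\le\dots$ be the eigenvalues of
$$
L_-^0s=\Lambda(L_+^0)^{-1}s,\qquad s(x+1)=e^{ik}s(x).\tag{7}
$$
Their ranges, the *bands*, form the continuous spectrum of (5). The remaining intervals of $(0,\infty)$ are the *gaps*. Since $\Lambda_1(0)=0$, the first band contains $[0,\Lambda_1(\pi)]$.

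We first treat defect modes, for which comparison and the Lassoued–Mironescu substitution [4,11] suffice.

**Theorem 1.** *For every defect and every $b<0$, Eq. (2) has exactly one bounded positive solution. It is stable. It is bright ($u\ge u_0$) if $\Delta\le0$, and dark ($u\le u_0$) if $\Delta\ge0$.*

*Proof.* Let $c_-=[\sup(1+\Delta)]^{-1/2}$ and $c_+=[\inf(1+\Delta)]^{-1/2}$. Then $c_-u_0$ and $c_+u_0$ are a subsolution and a supersolution. This gives existence and the ordering, and (4) gives uniqueness. Since $u>0$, we have $L_-\ge0$ and $L_+>0$, and (6) forces $\Omega>0$. ∎

The intensity is also stable nonlinearly. For localized $H^2$ perturbations, written as $E=u\psi e^{ibz}$, Eq. (1) conserves
$$
\mathcal F=\int\left[u^2|\psi_x|^2+\xi u^4(|\psi|^2-1)^2\right]dx .
$$
The Sobolev inequality on each cell gives $\sup_x(|\psi|-1)^2\le C\mathcal F$ at all $z$.

From now on $\Delta$ is even, and *the soliton* is the bounded odd solution of (2) that is positive for $x>0$. To construct it on the half-line, use $c_+u_0$ as a supersolution. As a subsolution take the central arch of $\epsilon\sqrt\mu\cos\sqrt\mu(x-x_1)$, where $\epsilon^2=1/(2\sup\xi)$ and $x_1\ge2/\sqrt\mu$. Uniqueness follows from (4), because $\tilde u^2r'$ vanishes at the origin. In particular, $u\ge\epsilon\sqrt\mu$ for $x\ge2/\sqrt\mu$.

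An eigenvalue $\Omega>0$ is called *anomalous* if it has an eigenfunction with $\langle L_+p,p\rangle\le0$. Our main result is the following.

**Theorem 2.** *Let the even defect $\Delta$ be constant near $x=0$, and let $m=\int x^2\Delta\,\xi_0\,dx\neq0$.*

*(a) Outside a finite set of values of $b$, the soliton is stable if and only if it has an anomalous eigenvalue in a gap.*

*(b) It is unstable for all but finitely many $b\in[-\pi^2/3,0)$.*

*(c) For all sufficiently large $|b|$ it is unstable, with a real increment $\lambda$.*

The hypotheses hold for a centered step defect of any width and any nonzero strength $\delta_0>-1$, and for symmetric pairs of such defects. They therefore cover all the symmetric configurations displayed in [1].

We need three preliminary facts. First, (4) shows that $u-u_0$ decays exponentially. Beyond the defect $L_+^0(u-u_0)=O((u-u_0)^2)$, which improves the rate to
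$$
|W-W_0|\le Ce^{-\kappa_0x},\qquad x\ge0.\tag{8}
$$
On odd functions $L_-\ge0$ and $L_+>0$. By the implicit function theorem, $u_0$ is analytic in $\mu$, and so is $W-W_0$ in the norm with weight $e^{\nu x}$, for any $\nu<\kappa_0$.

Second, $L_-$ has exactly one negative eigenvalue, because $u$ has one zero. Its kernel in $L^2$ is trivial, because a decaying solution has zero Wronskian with $u$. Let $\phi$ be the solution of $L_+\phi=0$ that is positive and decaying at $+\infty$. Then
$$
u'\phi-u\phi'=4\int_x^\infty Wu\phi\,dt.\tag{9}
$$
This excludes a last zero of $\phi$ in $[0,\infty)$, so $\phi>0$ there. Consequently $L_+$ is positive if $\phi'(0)<0$ and has a kernel if $\phi'(0)=0$. Otherwise it is invertible with one negative eigenvalue.

Third, we use *rescaled variables*, in which $x$, $u$ and $\Omega$ are measured in units of $\mu^{-1/2}$, $\mu^{1/2}$ and $\mu^2$. The lattice then has period $h=\sqrt\mu$, and the right side of (2) becomes $u$. As $h\to0$, $\xi$ tends weakly to $1/2$. The bounds above give $u_0\to\sqrt2$ and, locally in $C^1$, $u\to\sqrt2\tanh x$. Thus $W_0\to1$ and $W\to\tanh^2x$ weakly, and transfer matrices over bounded intervals converge. Taking as period a multiple of $h$ of order one, we see that the Floquet data converge as well. In particular $\kappa_0\to2$, and the derivation of (8) is uniform for bounded $h$.

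**Lemma 1.** *Under the hypotheses of Theorem 2, $L_+$ is positive for large $\mu$ and invertible for all but finitely many $\mu$.*

*Proof.* Let $\Delta$ be constant on $(0,a)$, with $a<1/2$. Rescale about a point of this interval and let $\mu\to\infty$. Any limit solves the constant-coefficient equation and lies between two positive constants, so it is constant. Hence $u/\sqrt\mu\to\xi^{-1/2}$ on $(0,a)$.

The logarithm of this limit is increasing and strictly convex. Comparing two adjacent chords, we find for large $\mu$ a point $x_1\in(0,a)$ where $(\ln u)'>0$ and $(\ln u)''>0$. On $(0,x_1)$ we have $(\phi'u'-\phi u'')'=-2\xi'u^3\phi>0$. Together with (9), this gives
$$
\phi'(0)u'(0)<(\phi'u'-\phi u'')(x_1)<-[\phi u(\ln u)''](x_1)<0,
$$
so $L_+>0$.

For small $\mu$ we use rescaled variables and the two-scale expansion $U=\sum_{j=0}^5h^jU_j(x,X)$. Here $X=x/h$, each $U_j$ is periodic in $X$, and $U_0=\sqrt2\tanh x$. Oscillating parts are obtained by integration in $X$. Each further mean solves an equation with the operator $K+3\tanh^2x-1$. By induction $U_j(-x,-X)=-U_j(x,X)$, so the right sides are odd and approach constants exponentially. The operator is invertible on such functions, and there is no solvability obstruction.

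Without the defect, the residual of $U$ and its slow derivative are uniformly $O(h^4)$. The defect occupies $|x|=O(h)$, where $U=O(h)$, so it adds $O(h^4)$ in $L^1$. By the convergence of transfer matrices, the Green function of the linearization on odd functions is bounded by $Ce^{-c|x-t|}$ uniformly in $h$. Contraction and uniqueness of the soliton give $u-U=O(h^4)$.

The slow derivative $\psi=(\partial_xU)(x,X)|_{X=x/h}$ is even, tends to $\sqrt2\,\mathrm{sech}^2x$, and satisfies
$$
L_+\psi=3(\xi-\xi_0)u^2\psi+O(h^4).
$$
Multiplying by $\phi$ and integrating over $x>0$, we obtain
$$
\phi'(0)/\phi(0)=-6mh^3+o(h^3).
$$
Thus $\phi'(0)/\phi(0)$, which is analytic in $\mu$, has no zeros near $0$ or $\infty$. ∎

The next step adapts the Pontryagin-space method of [6,12] to a periodic background.

**Lemma 2.** *If $L_+$ is invertible, the soliton is stable if and only if it has an anomalous eigenvalue. If $L_+>0$, it has an eigenvalue $\Omega<0$.*

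*Proof.* For $\delta>0$ put $T_\delta=L_-+\delta L_+^{-1}$. Its kernel corresponds to $\Omega=-\delta$. For $0<\theta\le1$ we have $L_-^0\ge\theta(L_+^0-C)$, with $C=2\max W_0$. Hence $T_\delta^0\ge2\sqrt{\theta\delta}-\theta C$, which is positive for small $\theta$. By Weyl's theorem, $T_\delta$ has positive essential spectrum.

If $L_+>0$, the bottom of the spectrum of $T_\delta$ is negative for small $\delta$ and is at least $2\sqrt\delta-2\sup W$. It therefore vanishes at some $\delta$, which gives the unstable eigenvalue.

Suppose the soliton is stable. Then $L_+$ has one negative eigenvalue and $T_1$ is invertible. The operator $L_+^{-1}T_1^{-1}$ is bounded on $H^1$ and symmetric for the nondegenerate form $\langle L_+\cdot,\cdot\rangle$, which has one negative square. By Pontryagin's theorem (see [12]), such an operator has an eigenvector $p$ with $\langle L_+p,p\rangle\le0$. It satisfies $L_-L_+p=\Omega p$. Since $L_\pm$ are injective, $\Omega\ne0$, and stability gives $\Omega>0$.

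Conversely, suppose that an anomalous and an unstable eigenvalue coexist. By (6), both forms $\langle L_+p,p\rangle$ and $\langle L_-s,s\rangle$ are nonpositive on the first eigenfunction, and at least one is nonpositive on the second. The eigenfunctions are orthogonal in both forms. One of $L_\pm$ is then nonpositive on a two-dimensional space. This is impossible for an injective operator with at most one negative direction. ∎

It remains to locate the anomalous eigenvalue. For this we need a family of positive solutions on the background.

**Lemma 3.** *For each $\kappa>0$ there is a unique real $\Omega(\kappa)$ for which the background system (5) has a positive solution $(p_0,s_0)$ equal to $e^{-\kappa x}$ times a periodic pair. This number and the normalized solution are analytic in $(\mu,\kappa)$. The function $\Omega(\kappa)$ has the sign of $\kappa-\kappa_0$ and takes every positive value. At $\Omega=\Omega(\kappa)$, the real parts of all Floquet exponents are at most $\max(\kappa,\kappa_0)$ in modulus.*

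*Proof.* Define
$$
G_-f(x)=2u(x)\int_x^\infty\frac{dt}{u^2(t)}\int_t^\infty uf\,dy,\tag{10}
$$
and define $G_+$ in the same way with $\phi$ in place of $u$. These operators have positive kernels and satisfy $L_\pm G_\pm f=-f$.

On functions with $f(x+1)=e^{-\kappa}f(x)$, the background system is equivalent to $s_0=G_-^0p_0$ together with
$$
p_0=\Omega\,G_+^0G_-^0p_0\quad(\kappa>\kappa_0),\qquad p_0=-\Omega\,(L_+^0)^{-1}G_-^0p_0\quad(\kappa<\kappa_0).
$$
Both products are compact and strongly positive. By the Krein–Rutman theorem, each has a unique positive eigenvector, and its eigenvalue is algebraically simple, hence analytic. At $\kappa=\kappa_0$, the kernel of $L_+^0$ is spanned by $\phi_0(x)$ and its cokernel by $\phi_0(-x)$. Since $\int_0^1\phi_0(-x)G_-^0f\,dx>0$ for positive $f$, necessarily $\Omega(\kappa_0)=0$, and the implicit function theorem continues the positive branch analytically through this point.

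For $\kappa<\kappa_0$, the operator $(L_+^0)^{-1}G_-^0$ maps $e^{-\kappa x}$ to a function larger than $c\kappa^{-2}e^{-\kappa x}$. Hence
$$
|\Omega(\kappa)|\le C\kappa^2\qquad(\kappa<\kappa_0),\tag{11}
$$
uniformly for bounded $h$ in rescaled variables. Also $\Omega\to\infty$ as $\kappa\to\infty$, because bounded coefficients give bounded exponents.

By reflection, the exponents occur in opposite pairs. Every value between $\min\Omega$ and 0 is taken twice in $(0,\kappa_0)$, which accounts for all four exponents. The two extreme values follow by continuity. For $\kappa>\kappa_0$, a faster Floquet solution would satisfy $|p|\le\Omega G_+^0G_-^0|p|$ and $|p|/p_0\to0$. This inequality fails where $|p|/p_0$ attains its maximum on $x\ge0$. ∎

Write (5) as a first-order system for $Y=(p,p',s,s')$. Let $\Phi$ be the background transfer matrix, and let $B=O(|W-W_0|)$ be the difference of the coefficient matrices. We define the *Jost solution* by
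$$
Y(x)=Y_0(x)-\int_x^\infty\Phi(x,t)B(t)Y(t)\,dt.\tag{12}
$$
Choose $\gamma$ with $\max(\kappa,\kappa_0)<\gamma<\kappa+\kappa_0$. By Lemma 3 and (8), the kernel acting on $e^{\kappa x}Y$ is bounded by $Ce^{-(\kappa+\kappa_0-\gamma)t}$. The Volterra series therefore converges and is analytic in $(\mu,\kappa)$. Moreover $e^{\kappa x}(Y-Y_0)\to0$, locally uniformly in the parameters.

For every $\kappa>0$ this solution satisfies
$$
s=G_-p\quad(x>0),\qquad u'(0)s(0)=2\int_0^\infty up\,dx.\tag{13}
$$
For $\kappa>\kappa_0$ we also have $p=\Omega G_+s$. Integrating inward from infinity, as in [8], then shows that $p,s>0$ on $[0,\infty)$.

**Lemma 4.** *For each $M$, there are only finitely many $\mu\le M$ at which (5) has a positive eigenvalue in a band, band edges included.*

*Proof.* Let $Z$ be the set of $(\mu,\kappa)\in(0,\infty)^2$ whose Jost solution satisfies
$$
p'(0)=s'(0)=0,\qquad p,s>0\ \text{ on }[0,\infty).
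$$
If $\Omega=\Omega(\kappa)>0$ lies in a band, two Floquet multipliers are $e^{\pm\kappa}$ and the other two have modulus one. By (8) and asymptotic integration [13], the only solutions that decay at $+\infty$ are multiples of the Jost solution. An eigenfunction is thus even or odd, and positivity at the origin makes it even. Hence $(\mu,\kappa)\in Z$. It suffices to prove that $Z_M=Z\cap\{\mu\le M\}$ is finite.

*(i) The set $Z$ is closed and locally real-analytic.* Positivity is an open condition, by the uniform asymptotics in (12). At a limit point of $Z$ we have $p,s\ge0$, and (13) gives $s>0$. For $\kappa>\kappa_0$ we already know that $p>0$. For $\kappa\le\kappa_0$, the even extension satisfies $L_+p\ge0$, and the strong maximum principle gives $p>0$.

*(ii) At most one point of $Z$ has a given $\mu$.* Each point gives an eigenfunction with $\langle L_-s,s\rangle=-\int ps<0$. Two points with different $\Omega$ would give two orthogonal negative directions of $L_-$, by (6). Two points with the same $\Omega$ require $\Omega<0$, by Lemma 3. Then $L_+p>0$ with $p>0$, so $L_+>0$. By (6), $L_-$ is again negative on a two-dimensional space.

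*(iii) The set $Z_M$ is compact.* Take a sequence in $Z_M$ and use rescaled variables. Integration of (5) gives $\int p<\int s$ and $\Omega\int s<\int p$, so $\Omega<1$. With (11), this bounds $\Omega$ and hence $\kappa$. Pass to a subsequence on which $h$, $\kappa$ and $\Omega$ converge. We must exclude $\kappa\to0$ and $h\to0$.

Suppose that $\kappa\to0$. Replace $p$ by $p/|\Omega|$ in $Y$ and $Y_0$, and normalize $|Y_0(0)|=1$. The limiting background system has exponents $0,0,\pm\kappa_0$. The extreme ones are simple, so Lemma 3 gives $\|\Phi(x,t)\|\le Ce^{\kappa_0|x-t|}$ uniformly. Any limit of $Y_0$ is a nonzero periodic solution, and its $s$ component is a positive multiple of $u_0$. Therefore
$$
|Y_0|\le Ce^{-\kappa x},\qquad s_0\ge ce^{-\kappa x}.
$$
By (8) and (12),
$$
|Y-Y_0|\le Ce^{-\kappa_0x}\Big(\kappa^{-1}+\int_x^\infty|Y-Y_0|\,dt\Big).
$$
Gronwall's inequality gives $|Y-Y_0|\le C\kappa^{-1}e^{-\kappa_0x}$. In particular, $s(1/\kappa)$ stays bounded away from zero.

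The same estimates and (11) give $\int_0^\infty p\le C|\Omega|/\kappa=O(\kappa)$. Then $s(0)=O(\kappa)$ by (13). Since $s'(0)=0$, the equation $L_-s=-p$ gives $s(2)=O(\kappa)$. But $s/u$ decreases by (10) and (13), so $s(1/\kappa)=O(\kappa)$, a contradiction.

Suppose next that $h\to0$ while $\kappa$ has a positive limit. The bounds on (12) are then uniform. In the limit we obtain a nonzero, even, exponentially decaying solution $p,s\ge0$ of (5), with $\mu=1$ and $W=\tanh^2x$. Pairing the first equation with the zero mode $\mathrm{sech}^2x$ of $L_+$ gives $\Omega=0$. Thus $p$ is a positive multiple of $\mathrm{sech}^2x$. Since $L_-(x\tanh x-1)=0$, the second equation requires $\int_0^\infty(x\tanh x-1)\,\mathrm{sech}^2x\,dx=0$. This integral equals $-1/2$, a contradiction.

*(iv) Every point of $Z$ is isolated.* Near a nonisolated point, a real-analytic subset of the plane with empty interior consists of a positive even number of half-branches [14]. If $Z$ had nonisolated points, (iii) would provide one with the smallest $\mu$. At least two half-branches would leave it. They cannot move toward smaller $\mu$, and by (ii) they cannot keep $\mu$ constant. Both would then cover the same slightly larger values of $\mu$, contradicting (ii).

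So $Z_M$ is compact and discrete, hence finite. ∎

Lemmas 1, 2 and 4 prove parts (a) and (c) of Theorem 2. Part (b) follows from two estimates that do not involve the defect.

**Lemma 5.** *Every anomalous eigenvalue satisfies $\Omega<4\mu^2/3$. For $\mu\le\pi^2/3$ one has $\Lambda_1(\pi)>4\mu^2/3$.*

*Proof.* Take a real eigenfunction with $\langle L_+p,p\rangle\le0$. Put $\omega=\sqrt\Omega$, $f=p-\omega s$ and $g=p+\omega s$. Then $\|f\|\le\|g\|$, and
$$
(K+2W-\mu-\omega)f=-Wg,\qquad (K+2W-\mu+\omega)g=-Wf.
$$
With $I_f=\int Wf^2$, $I_g=\int Wg^2$ and $J=-\int Wfg$, it follows that
$$
2I_f-J\le(\omega+\mu)\|f\|^2,\qquad(\omega-\mu)\|g\|^2<J-2I_g.
$$
The number $\theta=7-4\sqrt3$ satisfies $(1+\theta)^2=16\theta$. Since $J^2\le I_fI_g$, we get $J-2I_g\le\theta(2I_f-J)$. Hence $\omega-\mu<\theta(\omega+\mu)$, which is equivalent to $\omega<2\mu/\sqrt3$.

For the band edge, put $\tau=2\mu/\pi^2\le2/3$, $F=1+\tau\xi_0$ and $\zeta=\xi_0/F$. By (3), $2W_0/\pi^2\ge\tau(2+\tau)\zeta$. For $\nu>0$, both $\psi=F^{-\nu}\sin\pi x$ and $\psi=F^{-\nu}\cos\pi x$ satisfy
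$$
\begin{aligned}
\frac{2K\psi}{\pi^2\psi}&\ge1+\frac{\nu\tau(2-8\xi_0)}{F}-\frac{4\nu(\nu+1)\tau^2\xi_0(1-\xi_0)}{F^2}\\
&\ge1+2\nu\tau-\nu\tau\zeta\,[8+(6+4\nu)\tau].
\end{aligned}
$$
Odd antiperiodic functions vanish at the integers, and even ones at the half-integers. Between consecutive zeros of $\psi$, the lowest Dirichlet eigenvalue of a Schrödinger operator $L$ is at least $\inf(L\psi/\psi)$. Taking $\nu=1/5$ for $L_-^0$ and $\nu=1/2$ for $L_+^0$, we obtain on antiperiodic functions
$$
L_-^0\ge\frac{\pi^2}{2}\Big(1-\frac{3\tau}5\Big),\qquad L_+^0\ge\frac{\pi^2}2 .
$$
By (7), $\Lambda_1(\pi)\ge3\pi^4/20>4\pi^4/27\ge4\mu^2/3$. ∎

For $\mu\le\pi^2/3$ an anomalous eigenvalue can thus lie only in the first band. This completes the proof of Theorem 2.

The range in part (b) contains all four points marked on the stability diagrams of [1], namely $b=-0.5,-1.4,-1.5,-2$. A window computed in this range cannot be a window of the infinite lattice. Finite domains are known to create such windows for discrete dark solitons [15], and very small increments may go undetected. We have not determined whether either effect is present in [1].

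Finally, we show that the restriction on $|b|$ in part (b) cannot be removed.

**Theorem 3.** *For every $b<-2\pi^2$ outside a discrete set, there is an even piecewise constant defect, supported in $[-1,1]$, whose soliton is stable on an open interval of propagation constants containing $b$.*

*Proof.* We first find a low gap. Use the trial function $u_0e^{i\pi x}$ in (7). The identity $L_+^0=3L_-^0+2\mu-2K$, the antiperiodic bound $K\ge\pi^2/2$ and the Cauchy–Schwarz inequality give
$$
\Lambda_1(\pi)\le\frac{\pi^2}2\Big(\frac{\pi^2}2+2\mu\Big)<\frac{9\mu^2}{16}\qquad(\mu>2\pi^2).
$$
In each parity class, the lowest antiperiodic eigenvalue is simple and analytic in $\mu$, because the Green functions of $L_\pm^0$ on a half-cell are positive. For small $\mu$ we have $W_0=2\mu\xi_0+O(\mu^2)$, and the two eigenvalues are $\pi^4/4+O(\mu^2)$ and $\pi^4/4+2\pi^2\mu+O(\mu^2)$. Hence $\Lambda_2(\pi)>\Lambda_1(\pi)$ outside a discrete set of $\mu$.

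By Lemma 3, each $\Omega>0$ corresponds to at most one $k\in[0,\pi]$, as for the periodic beam [16]. Thus $\Lambda_1$ increases, and $\Lambda_2$ never takes the value $\Lambda_1(\pi)$. A gap therefore begins at $\Lambda_1(\pi)$. Fix $\Omega_*<9\mu^2/16$ in this gap, and choose $w\in(0,3\mu/11)$ and $a$ by
$$
\Omega_*=\tfrac3{16}(\mu-w)(3\mu-11w),\qquad a=\frac{\pi}{\sqrt{2(\mu-w)}}<1 .
$$

We now prescribe $W$ and recover $\xi$ from it. For large $N$, set
$$
W=\begin{cases}0,&|x|<1/N,\\ w,&1/N<|x|<a_N,\\ \mu+N^2/2,&a_N<|x|<1,\\ W_0,&|x|>1.\end{cases}
$$
Take $u=u_0$ for $x\ge1$ and $u=u_0(1)\cosh N(1-x)$ on $[a_N,1]$. The first positive zero of the inner odd solution of $L_-u=0$ tends to $a$, and its logarithmic derivative tends to $-\infty$ at that zero. We can therefore choose $a_N\to a$ so that the pieces match in $C^1$ and $u>0$ for $x>0$. This $u$ solves (2) with the bounded nonnegative coefficient $\xi=W/u^2$, which equals $\xi_0$ for $|x|>1$.

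Functions of bounded energy are $O(N^{-1/2})$ on the two barriers. As $N\to\infty$, the resolvents of $L_+$ and of the self-adjoint operator
$$
\mathcal H(\omega)=\begin{pmatrix}L_+&-\omega\\-\omega&L_-\end{pmatrix}
$$
thus converge in norm to those of the Dirichlet problems on $(-a,a)\cup\{|x|>1\}$. The kernel of $\mathcal H(\omega)$ consists of the pairs $(p,q)=(p,-\omega s)$ that solve (5) with $\Omega=\omega^2$.

The exterior part of the limit is invertible at $\omega_*=\sqrt{\Omega_*}$, because odd reflection about $x=\pm1$ reduces it to the periodic problem. In the interior, $L_-$ and $L_+$ have common eigenfunctions, with eigenvalues $l_n=(\mu-w)(n^2/4-1)$ and $l_n+2w\neq0$. The product $l_n(l_n+2w)$ equals $\Omega_*$ only for $n=1$, where both factors are negative. So the limiting $L_+$ is invertible, and a simple isolated eigenvalue of $\mathcal H(\omega)$ crosses zero at $\omega_*$ with slope $-2\langle p,q\rangle>0$.

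The crossing, the sign of $\langle p,q\rangle$ and the invertibility of $L_+$ all persist under small norm-resolvent perturbations. For large $N$ there is consequently an anomalous eigenvalue in the gap.

Fix such an $N$. By the implicit function theorem, the soliton and these properties persist under small changes of $\mu$ and small even changes of $\xi$ in $L^2(-1,1)$. In this norm, $\xi$ can be approximated by $(1+\Delta)\xi_0$ with an even step function $\Delta>-1$. Lemma 2 then gives stability on an interval. ∎

In summary, defect modes are stable at every propagation constant, whereas a centered dark soliton has a stability window only if its anomalous mode enters a gap of the background. Over the defects covered by Theorem 2, the infimum of $|b|$ at which a window can occur lies between $\pi^2/3$ and $2\pi^2$. Its exact value remains open. So do the stability of asymmetric solitons, and the question of whether the particular defects of [1] meet the gap criterion at some intermediate $|b|>\pi^2/3$.

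**References**

1. L. Zeng, V. V. Konotop, X. Lu, Y. Cai, Q. Zhu, and J. Li, "Localized modes and dark solitons sustained by nonlinear defects," arXiv:2105.01847.
2. Y. V. Kartashov, B. A. Malomed, and L. Torner, Rev. Mod. Phys. **83**, 247 (2011).
3. J. Belmonte-Beitia and J. Cuevas, J. Math. Phys. **52**, 032702 (2011).
4. C. Sourdis, arXiv:1412.8165.
5. A. S. Rodrigues, P. G. Kevrekidis, M. A. Porter, D. J. Frantzeskakis, P. Schmelcher, and A. R. Bishop, Phys. Rev. A **78**, 013611 (2008).
6. D. E. Pelinovsky and P. G. Kevrekidis, Z. Angew. Math. Phys. **59**, 559 (2008).
7. I. Ianni, S. Le Coz, and J. Royer, arXiv:1506.03761.
8. C. Collot, P. Germain, and E. Pacherie, arXiv:2503.02957.
9. T. Kim, arXiv:2610.26111.
10. S. Ibrahim, C. Melcher, and I. Shimizu, arXiv:2610.22978.
11. L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).
12. M. Chugunova and D. Pelinovsky, J. Math. Phys. **51**, 052901 (2010).
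13. E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955), Chap. 3.
14. D. Sullivan, "Combinatorial invariants of analytic spaces," Lecture Notes in Math. **192**, 165 (1971).
15. M. Johansson and Yu. S. Kivshar, Phys. Rev. Lett. **82**, 85 (1999).
16. V. G. Papanicolaou, Commun. Math. Phys. **170**, 359 (1995).
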